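\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Spectral gap of a metastable mass-conserving diffusion\\ up to and beyond the correlation length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider a ring of $N$ weakly coupled double-well diffusions with noise intensity $\eps$, constrained to have zero total mass. For fixed $N$, Berglund and Dutercq obtained an Eyring--Kramers formula for its spectral gap, with a prefactor of order $N^{-2}$, and suggested that the formula is uniform in $N$. We determine the asymptotics of the gap when $N$ may grow as fast as $\ell^{9/8}$, where $\ell$ is the exponentially large mean distance between thermally created interfaces. The formula turns out not to be uniform. For $N\ll\ell$ it has to be multiplied by a quotient of theta functions of $N\eps$, which passes from $1$ to $\frac12$. For $N$ of order $\ell$ the gap is governed by a gas of annihilating interfaces. For $N\gg\ell$ it stops decreasing, and obeys a different Eyring--Kramers formula in which $N$ no longer appears.
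\end{abstract}

\noindent{\small{\it } \\
2020 {\it Mathematics Subject Classification.} 60J60, 60K35, 82C24.\\
{\it Keywords and phrases.} Metastability, Kramers' law, Allen--Cahn equation, interface, spectral gap, Bochner identity.}

\section{Introduction}

A chain of bistable units subjected to weak noise spends most of its time near configurations made of clusters of the two phases. It evolves through rare activated events, in which an interface moves by one site, or two interfaces are created or annihilated. In fixed dimension the rates of such events are given by the Eyring--Kramers law, proved in \cite{BEGK,BGK} and extended to general Morse potentials in \cite{Mi}.

Less is known when the dimension grows. For the chain introduced in \cite{BFG}, estimates uniform in the number $N$ of sites were obtained in \cite{BBM,DL} for couplings of order $N^2$; see \cite{BrD} for infinite-dimensional systems. In these works the number of wells stays bounded, whereas at weak coupling it is exponential in $N$. For conservative spin systems, functional inequalities uniform in $N$ are known at fixed temperature \cite{MO,KM}, but they do not give sharp constants at low temperature. The description of a long chain as a gas of diffusing kinks is classical in physics \cite{BC}. Its equilibrium aspect is studied rigorously, in the continuum, in \cite{BBD}, and the effect of a mass constraint on finitely many kinks is discussed in \cite{SB}.

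Berglund and Dutercq \cite{BD} analysed the weakly coupled chain with zero total mass. For fixed even $N\ge8$ not divisible by $3$ and small coupling, their main theorem states that the spectral gap is asymptotic to $4\sin^2(\pi/N)\,q$ as $\eps\to0$. Here $q$ is the Eyring--Kramers rate for moving an interface of the ground state. They leave open whether the error term is uniform in $N$, and consider it probable that it is \cite[Section~6]{BD}.

We answer this question in the negative and find the correct formula (Theorem~\ref{thm:main}). Two effects are invisible at fixed $N$. When $N\eps$ is of order one, the local minima called spurious in \cite{BD} acquire positive probability, and this eventually halves the gap. When $N$ reaches the mean distance $\ell$ between thermal interfaces, additional interfaces appear, and the gap saturates at $4q/\ell^2$. The result holds for all even $N$ between an absolute constant and $\ell^{9/8}$, multiples of $3$ included, and for couplings below a threshold independent of $N$.

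The proof reduces the diffusion to a jump process, with errors uniform in $N$, and compares this process with an ideal gas of interfaces on a circle. The lower bound for the gas comes from an exact Bochner identity, in which pair creation acts as a positive curvature.

Section~\ref{sec:model} introduces the model, and Section~\ref{sec:land} describes its potential landscape. Section~\ref{sec:eff} presents the jump process and the gas of interfaces. The main theorem is stated in Section~\ref{sec:gap}, and Section~\ref{sec:concl} lists what remains open. The proofs occupy the appendices.

\medskip\noindent
\textbf{Notations:} We write $\one=(1,\dots,1)$ and $\mathbf e_i$ for the canonical basis vectors. The positive constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, are absolute, except that those multiplying a power of $\eps$ may depend on the number $\delta$ fixed below. The symbols $o(\cdot)$ and $\sim$ refer to $\eps\to0$ at fixed coupling, with $N$ depending on $\eps$.

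\section{Definition of the model}\label{sec:model}

For $x\in\R^{\Z/N\Z}$ let
\[
V(x)=\sum_iU(x_i)+\frac\gamma4\sum_i(x_{i+1}-x_i)^2,\qquad U(\xi)=\frac14(\xi^2-1)^2 .
\]
Let $P$ be the orthogonal projection on $\Sigma=\{\sum_ix_i=0\}$. The diffusion
\[
dx_t=-P\nabla V(x_t)\,dt+\sqrt{2\eps}\,P\,dW_t
\]
on $\Sigma$ is reversible for the probability measure $\mu\propto e^{-V/\eps}dx$. Its spectral gap is
\[
\lambda_2=\inf_f\frac{\cE(f)}{\Var_\mu f},\qquad \cE(f)=\eps\int_\Sigma|\nabla f|^2\,d\mu .
\]

For small $\gamma$, the unconstrained chain on $\Z$ has a stable kink close to $(\dots,1,1,-1,-1,\dots)$, of energy $E_{\rm k}=\gamma+O(\gamma^2)$. Let $Q_{\rm k}$ and $Q_+$ be the Hessians at this kink and at $\one$. Their difference is of trace class, and we set
\begin{equation}\label{eq:ell}
\ell=\sqrt{\det(Q_{\rm k}Q_+^{-1})}\;e^{E_{\rm k}/\eps}.
\end{equation}
We fix a sufficiently small absolute constant $\delta>0$, and assume throughout that
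\begin{equation}\label{eq:range}
0<\gamma\le\delta^8,\qquad N=2M\text{ is even},\qquad \delta^{-8}\le N\le\ell^{9/8}.
\end{equation}
In particular $N\le e^{2\gamma/\eps}$, so that a factor $e^{-\delta^7/\eps}$ absorbs all the powers of $N$ that we meet. We put $t=N\eps$. It suffices to argue along sequences for which $t$ and $N/\ell$ converge in $[0,\infty]$, and we always do so.

\section{Potential landscape}\label{sec:land}

\subsection{Local minima and saddles}

A \emph{configuration} is a vector $\sigma\in\{-1,1\}^N$ whose sum $S=S(\sigma)$ satisfies $|S|\le\delta^2N$. Its \emph{clusters} are the maximal runs of equal signs. We write $n=n(\sigma)$ for the number of clusters, which is also the number of interfaces, $d=d(\sigma)$ for the length of the shortest cluster, and $N_\pm=(N\pm S)/2$.

Two configurations differing at a single site $i$ form an \emph{edge} $e$. We identify $e$ with the vector that equals $0$ at $i$ and agrees with both configurations elsewhere. Seen from one of its ends, an edge is a \emph{hop}, an \emph{annihilation} or a \emph{creation}, according as it changes $n$ by $0$, $-2$ or $2$.

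Let $p$ be a configuration or an edge, and $B_p=\{\|x-p\|_\infty\le\delta\}$. For $|h|\le\delta/2$, the contraction principle gives a unique solution of $\nabla V(x)=h\one$ in $B_p$. Let $G_p(h)$ be the value of $V-h\sum_jx_j$ at this solution. Then
\begin{equation}\label{eq:G}
G_p'=-\sum_jx_j,\qquad G_p''=-\langle\one,(\nabla^2V)^{-1}\one\rangle=-\frac N2[1+O(\delta)].
\end{equation}
Thus $G_p$ has a unique maximiser $h_p=O(\delta^2)$. It corresponds to a critical point $x_p$ of $V|_\Sigma$, of energy $E(p)=\max G_p$. The $x_\sigma$ are local minima and the $x_e$ are saddles of index $1$; they belong to the families $B_k$ and $C_k$ of \cite{BD}. For $\sigma\in e$ put
\begin{equation}\label{eq:rate}
q(\sigma,e)=b(\sigma,e)\,e^{-[E(e)-E(\sigma)]/\eps},\qquad
b(\sigma,e)=\frac{|\lambda_-(x_e)|}{2\pi}\sqrt{\frac{\det\nabla^2V(x_\sigma)}{|\det\nabla^2V(x_e)|}},
\end{equation}
where the Hessians are restricted to $\Sigma$ and $\lambda_-$ is the negative eigenvalue.

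Let $\sigma^\star$ have $n=2$ and $S=0$, and let $e^\star$ be a hop from $\sigma^\star$. We write
\[
q=q(\sigma^\star,e^\star),\qquad H^\star=E(e^\star)-E(\sigma^\star).
\]
This is the rate appearing in \cite[Theorem~5.1]{BD}.

\subsection{Interaction of interfaces}

Let $\alpha_\pm(h)$ be the roots of $U'=h$ near $\pm1$. Let $\omega\simeq\gamma/4$ be the smaller root of $\omega+\omega^{-1}=2+4/\gamma$, and $J(a)=\gamma\omega^a$. The symbol $J_h(a)$ stands for any number of the form $J(a)e^{O(\delta+a|h|)}$.

\begin{prop}[Barriers and prefactors]\label{prop:int}
There are smooth functions $H$ and $k$, depending only on $\gamma$, with
\[
H_0:=H(0)=\tfrac14-\tfrac\gamma2+O(\gamma^2),\quad H'(0)=1,\quad H'=1+O(\delta),\quad k(h)=\tfrac32\gamma h[1+O(\delta)],
\]
such that the following holds.
\begin{enumerate}
\item Let $e=\{\sigma,\sigma'\}$ flip an end site of a positive cluster of $\sigma$ of length $a+1\ge1$, next to a cluster of length $a'$. Then
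\begin{equation}\label{eq:bar}
G_e-G_\sigma=H(h)-J_h(a)+J_h(a'),\qquad G_e-G_{\sigma'}=H(-h)+J_h(a)-J_h(a').
\end{equation}
For a negative cluster, $H(h)$ and $H(-h)$ are exchanged.
\item Every configuration satisfies
\begin{equation}\label{eq:mass}
-G_\sigma'(h)=N_+\alpha_+(h)+N_-\alpha_-(h)+nk(h)+O(NJ_h(d)).
\end{equation}
\item One has $b(\sigma,e)\asymp1$. Moreover, $b(\sigma,e)$ tends to a constant $b_\infty(\gamma)$ if $\min(a,a')\to\infty$ and $(n+|S|)/N\to0$.
\end{enumerate}
\end{prop}

The next result shows that a shortest cluster can always be shrunk at constant $S$, over barriers lower than that of the ground state.

\begin{prop}[Shrinking a cluster]\label{prop:shrink}
Let $n(\sigma)\ge4$, and let $I$ be a shortest cluster, taken of the majority sign if possible. Let $\sigma''$ be obtained by shifting the cluster on the right of $I$ one site to the left. Then $\sigma$ is joined to $\sigma''$ by a path of two edges $e$, both satisfying
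\begin{equation}\label{eq:shrink}
E(e)\le E(\sigma)+H^\star-\frac{|S|}{2N}-\frac{c\gamma}{N^2}.
\end{equation}
Furthermore $E(\sigma'')\le E(\sigma)+C\gamma^d|S|/N$, and $E(\sigma'')\le E(\sigma)-(2-C\delta)\gamma$ if $d=1$.
\end{prop}

Both propositions are proved in Appendix~\ref{app:land}.

\section{Effective dynamics}\label{sec:eff}

\subsection{Reduction to a jump process}

Let $m(\sigma)=\mu(B_\sigma)$. For a function $F$ of the configuration, write $\|F\|^2=\sum_\sigma m(\sigma)|F(\sigma)|^2$, and let $\nabla_eF$ be the increment of $F$ along $e$.

\begin{theorem}[Uniform Eyring--Kramers reduction]\label{thm:red}
There are conductances $w(e)$ such that $w(e)\sim m(\sigma)q(\sigma,e)$, uniformly in $e$ and $\sigma\in e$, and such that the form $\cD(F)=\sum_ew(e)|\nabla_eF|^2$ has the following properties.
\begin{enumerate}
\item For $f\in H^1(\mu)$ and $F(\sigma)=\mu(f\,|\,B_\sigma)$, one has $\cD(F)\le[1+o(1)]\cE(f)$ and
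\[
\int\Bigl(f-\sum_\sigma F(\sigma)1_{B_\sigma}\Bigr)^2d\mu\le o(1)\Bigl[\frac{\cE(f)}q+\int f^2d\mu\Bigr].
\]
\item If $|F|\le1$, there is an $f$ equal to $F(\sigma)$ on each $B_\sigma$, with $\cE(f)\le[1+o(1)]\cD(F)+o(qN^{-4})$.
\end{enumerate}
\end{theorem}

\subsection{Typical configurations}

We use the scales
\[
r=2+\Bigl\lceil\frac{6\log N}{\log(1/\gamma)}\Bigr\rceil,\qquad R=N^{0.52},\qquad n_1=N^{0.49},\qquad \lambda_0=q\,(N^{-2}+\ell^{-2}),
\]
and a number $A$ tending to infinity sufficiently slowly along the given sequence. In particular, if $t\to0$, then $|S|\le3A\sqrt t$ means $S=0$.

\begin{prop}[Weights]\label{prop:w}
Assume $N\ge\eps^{-1/4}$. There are numbers $Z>0$ and $\rho\sim1/\ell$ such that the following holds uniformly, with $m_0(\sigma)=Z^{-1}\rho^ne^{-S^2/t}$.
\begin{enumerate}
\item If $\sigma$ and $\sigma'$ have the same $n$, both have $d\ge r$, and $|S'|\le|S|$, then $m(\sigma)\le Cm(\sigma')e^{-(S^2-S'^2)/2t}$.
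\item If $d\ge R/2$ and $|S|\le3A\sqrt t$, then $m(\sigma)\sim m_0(\sigma)$. A hop changing $S$ into $S\pm2$ has $q(\sigma,e)\ge[1-o(1)]\,qe^{\mp2S/t}$, and $q(\sigma,e)\sim qe^{\mp2S/t}$ unless $t\to0$.
\item If $N\ge\ell^{1/4}$, $n\le n_1$ and $|S|\le3A\sqrt t$, then $w(e)\ge[1-o(1)]\,qm_0(\sigma)$ for all hops from $\sigma$, and $w(e)\ge2qm_0(\sigma)$ for all annihilations.
\end{enumerate}
\end{prop}

The set of \emph{typical} configurations is
\[
\cT=\{n=2,\ S=0\}\ \text{ if }N<\eps^{-1/4},\qquad \cT=\{d\ge R,\ |S|\le A\sqrt t\}\ \text{ otherwise.}
\]

\begin{prop}[Slow modes live on typical configurations]\label{prop:typ}
Uniformly in $F$,
\[
\|1_{\cT^c}F\|^2\le o(1)\bigl[\cD(F)/\lambda_0+\|F\|^2\bigr].
\]
In particular $m(\cT)\to1$.
\end{prop}

These three results are proved in Appendix~\ref{app:eff}.

\subsection{The gas of interfaces}

A \emph{profile} is a function $\tau:\R/\Z\to\{-1,1\}$ with finitely many jumps $y_1<\dots<y_n$. For $L>0$, let $\nu_L$ be the probability measure on profiles of mean zero proportional to
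\[
L^n\,\delta_0\bigl(\textstyle\int\tau\bigr)\,dy_1\cdots dy_n .
\]
Thus $\nu_L(n=2p)\propto(L^2/4)^p/(p!\,(p-1)!)$. Given $n$, the lengths of the positive and of the negative arcs are independent uniform partitions of $\frac12$, and the profile is rotated uniformly.

A function $f$ on all profiles is \emph{admissible} if it is bounded, is Lipschitz for the $L^1$ distance on profiles with at most $n$ jumps with a constant growing at most linearly in $n$, and is of class $C^1$ in the $y_j$ near $\nu_L$-almost every profile. Put
\[
\Lambda(L)=\inf_{f\text{ admissible}}\frac{\nu_L(|\partial f|^2)}{\Var_{\nu_L}f},\qquad |\partial f|^2=\sum_j\Bigl|\frac{\partial f}{\partial y_j}\Bigr|^2 .
\]
One may think of Brownian interfaces that conserve $\int\tau$, annihilate on contact and are created in pairs.

\begin{theorem}[Gap of the gas]\label{thm:gas}
The function $\Lambda$ is right-continuous, hence continuous outside a countable set. It satisfies $\Lambda(L)\asymp1+L^2$ and
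\[
\lim_{L\to0}\Lambda(L)=2\pi^2,\qquad\lim_{L\to\infty}\frac{\Lambda(L)}{L^2}=4 .
\]
The function $f_1(\tau)=\int\tau(y)e^{2\pi\ii y}dy$ is optimal up to a constant factor for all $L$, and asymptotically optimal in both limits.
\end{theorem}

Appendix~\ref{app:gas} contains the proof.

\section{Spectral gap}\label{sec:gap}

Define
\[
\theta(t)=\frac{\sum_{k\ge0}e^{-4k(k+1)/t}}{\sum_{k\in\Z}e^{-4k^2/t}} .
\]
This function is smaller than $1$. It tends to $1$ as $t\to0$ and to $\frac12$ as $t\to\infty$.

\begin{theorem}[Spectral gap]\label{thm:main}
Fix $\gamma$, and let $\eps\to0$ with any $N=N(\eps)$ satisfying \eqref{eq:range}. Then $\lambda_2\asymp q\,(N^{-2}+\ell^{-2})$. More precisely:
\begin{enumerate}
\item If $N/\ell\to0$, then
\begin{equation}\label{eq:main1}
\lambda_2=4\sin^2\Bigl(\frac\pi N\Bigr)\,\theta(N\eps)\,q\,[1+o(1)].
\end{equation}
\item If $N/\ell\to L\in(0,\infty)$ and $\Lambda$ is continuous at $L$, then $\lambda_2=\Lambda(L)\,qN^{-2}[1+o(1)]$.
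\item If $N/\ell\to\infty$, then
\begin{equation}\label{eq:main3}
\lambda_2=\frac{4q}{\ell^2}[1+o(1)]=\frac{4b_\infty}{\det(Q_{\rm k}Q_+^{-1})}\,e^{-(H_0+2E_{\rm k})/\eps}[1+o(1)].
\end{equation}
\end{enumerate}
\end{theorem}

The proof is completed in Appendix~\ref{app:gap}. By \eqref{eq:main1}, for $N\ll\ell$ the formula of \cite{BD} remains valid if and only if $N\eps\to0$. For $1/\eps\ll N\ll\ell$ it is too large by a factor $2$. By \eqref{eq:main3}, the law $\lambda_2\asymp q/N^2$ ends at the scale $\ell$. The value $4q/\ell^2$ is also the low-temperature gap of Glauber's unconstrained Ising chain \cite{Gl} with hopping rate $q$ and interface density $1/\ell$. So in this regime the constraint no longer affects the relaxation time.

\section{Conclusion}\label{sec:concl}

The gap goes through two crossovers, at $N\asymp1/\eps$ and at $N\asymp\ell$, and neither of the scaling functions $\theta$ and $\Lambda$ depends on the coupling. Three points are not settled here.
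\begin{itemize}
\item We expect \eqref{eq:main3} to hold for all $N\gg\ell$, but prove it only up to $\ell^{9/8}$. This exponent is not optimised. However, the method needs typical configurations to have no short cluster, which fails once $N$ is of order $\ell^2$.
\item We expect $\Lambda$ to be continuous everywhere.
\item Our relative error is only $o(1)$. For fixed $N$, the error term in \cite{BD} is more precise.
\end{itemize}

\appendix

\section{Proofs: Potential landscape}\label{app:land}

On the boxes $B_p$ the unconstrained Hessian $Q$ is diagonally dominant, with $|Q^{-1}_{jk}|\le C\gamma^{|j-k|}$. Away from the interfaces, solutions of $\nabla V=h\one$ approach $\alpha_\pm(h)$ at least as fast as powers of $\gamma$.

\begin{proof}[Proof of Proposition~\ref{prop:int}]
1. Let $i$ be the flipped site, with the positive cluster on its left. Fix $x_i=\xi$, and let $\varphi(\xi)$ be the minimum of $V-h\sum x_j$ over the other coordinates in their boxes. Then $G_\sigma,G_e,G_{\sigma'}$ are the critical values of $\varphi$ near $1,0,-1$, and
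\[
\varphi'(\xi)=U'(\xi)-h+\tfrac\gamma2(2\xi-x_{i-1}-x_{i+1}).
\]
Define $x^0$ and $\varphi_0'$ in the same way on $\Z$, with two infinite clusters. Let $H(h)$ be the barrier of $\varphi_0$ seen from the well near $1$. By symmetry the other barrier is $H(-h)$. The derivative $H'$ is the mass difference between the stable and the unstable kink. It is $1+O(\delta)$, and it equals $1$ at $h=0$, where the two kinks are odd about centres half a site apart. Their energies at $h=0$ are $\gamma$ and $\frac14+\frac\gamma2$ up to $O(\gamma^2)$, which gives $H_0$.

The differences $u_j=x^0_{i-j}-x_{i-j}$ satisfy $u_0=0$, $u_{a+1}=2+O(\delta)$ and
\[
u_{j+1}+u_{j-1}=\bigl(2+\tfrac4\gamma[1+O(\eta_j)]\bigr)u_j,\qquad\eta_j=|h|+\gamma^j+\gamma^{a+1-j},\quad1\le j\le a .
\]
By induction $u_j/u_{j+1}=\omega e^{O(\eta_j)}$, so that $\frac\gamma2u_1=J_h(a)$. The same argument on the right gives $\varphi'-\varphi_0'=J_h(a)-J_h(a')$. The difference of the barriers of $\varphi$ and $\varphi_0$ lies between the values obtained by integrating this relation between the critical points of $\varphi$, and between those of $\varphi_0$. This proves \eqref{eq:bar}.

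2. Let $k(h)$ be the sum of the deviations of the stable kink from $\alpha_\pm$. It is analytic in $(\gamma,h)$ and odd in $h$. To first order in $\gamma$ it equals $\frac\gamma2(\alpha_+-\alpha_-)[U''(\alpha_-)^{-1}-U''(\alpha_+)^{-1}]$, which gives the stated expansion. On each cluster of $\sigma$, add to $\alpha_\pm$ the tails of the two kinks bounding it. The resulting vector solves $\nabla V=h\one$ up to an error $O(J_h(d))$ in $\ell^\infty$, due to products and truncations of tails. It is therefore within $O(J_h(d))$ of the true solution, and summing gives \eqref{eq:mass}.

3. We have $\det(Q|_\Sigma)=N^{-1}\langle\one,Q^{-1}\one\rangle\det Q$. The first factor is $\frac12+O(\delta)$, and tends to $\frac12$ in the stated limit. In
\[
\partial_h\log|\det Q|=\sum_j6Q^{-1}_{jj}x_j\partial_hx_j
\]
all terms are bounded. In the limit $h\to0$, the terms far from the interfaces equal $\sigma_j\cdot\text{const}+o(1)$, so the sum is $o(N)$. Since $|h_e-h_\sigma|\le C/N$ by \eqref{eq:G}, we may compare the two determinants at the same $h$. The two Hessians then differ by a diagonal matrix that decays exponentially away from $i$. The ratio of their determinants is therefore $\asymp1$ in modulus, and converges to the corresponding ratio for the two kinks on $\Z$. Finally, the unstable eigenvector of $Q$ is exponentially localised. So its eigenvalue converges, and the constraint changes it by $O(1/N)$.
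\end{proof}

We record three consequences of \eqref{eq:G}, \eqref{eq:bar} and \eqref{eq:mass}:
\begin{gather}
(G_e-G_\sigma)(h_\sigma)\le E(e)-E(\sigma)\le(G_e-G_\sigma)(h_e),\label{eq:sand}\\
h_\sigma=-\frac{2S}N[1+O(\delta)]+O(J(d)),\qquad H^\star=H_0+\frac{1+O(\delta)}N .\label{eq:h}
\end{gather}
The formula for $h_\sigma$ also holds for adjacent edges, with $S$ replaced by their sum $S\pm1$.

\begin{proof}[Proof of Proposition~\ref{prop:shrink}]
By symmetry let $I$ be positive. The shift consists of flipping the last site of $I$ and the last site of the next cluster. We use \eqref{eq:bar} twice, together with $J_h(a)=J(a)[1+O(\delta)]+O(\gamma|h|)$. If $I$ is shrunk first, both edges have sum $S-1$ and satisfy
\begin{equation}\label{eq:o1}
G_e-G_\sigma\le H(h)-0.9J(d-1)+C\gamma|h|,
\end{equation}
where the last term can be omitted, at the price of replacing $0.9$ by $c$, when $|h|d\le1$. In the other order both edges have sum $S+1$, and
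\begin{equation}\label{eq:o2}
G_e-G_\sigma\le H(-h)+CJ(d)+C\gamma|h| .
\end{equation}
We use the second order only when $S<0$. If in addition $d=1$, the choice of $I$ ensures that the next cluster has at least two sites. Recall that $J(d)\le\gamma J(d-1)$. Let $C_1$ be a large absolute constant, and apply \eqref{eq:sand} and \eqref{eq:h}.
\begin{itemize}
\item If $S\ge2$, then $h_e\le-0.9S/N+CJ(d)$ in the first order, and \eqref{eq:o1} gives $E(e)-E(\sigma)\le H_0-|S|/2N$.
\item If $S\le-2$ and $|S|\ge C_1NJ(d)$, the same bound follows from \eqref{eq:o2}.
\item If $S\le0$ and $\max(|S|,1)<C_1NJ(d)$, then $|h_e|\le CC_1J(d)$, and it follows from \eqref{eq:o1}.
\end{itemize}
In these cases \eqref{eq:shrink} holds, since $H^\star\ge H_0+1/2N$.

There remains the case $S=0$ and $C_1NJ(d)\le1$, in which $1/N\le h_e\le3/N$ in the first order. Integrate \eqref{eq:mass} for $\sigma$ and for $\sigma^\star$, and use $G_\sigma(0)\le E(\sigma)$, $G_{\sigma^\star}(0)=E(\sigma^\star)$ and $G_{e^\star}\le E(e^\star)$. For any $\sigma$ with $S=0$ and any $|h|\le3/N$, this gives
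\begin{equation}\label{eq:fine}
G_\sigma(h)+H(h)\le E(\sigma)+H^\star-c\gamma(n-2)h^2+CJ(d)+CJ(M-1).
\end{equation}
As $d\le M-1$, the last two terms are absorbed by the term $-cJ(d-1)$ of \eqref{eq:o1}, and \eqref{eq:shrink} follows.

Finally, $E(\sigma'')-E(\sigma)\le(G_{\sigma''}-G_\sigma)(h)\le-2J_h(d-1)+CJ_h(d)$ with $h=h_{\sigma''}$. This proves the claim for $d=1$, and the bound is negative whenever $|h|d\le1$. Otherwise $d|S|/N\ge c$, because $|h|\le3|S|/N+CJ(d)+C\delta/N$. Then $J_h(d)\le C\gamma^d|S|/N$.
\end{proof}

\section{Proofs: Effective dynamics}\label{app:eff}

We use the following standard facts \cite{BL,BGL}. If $\nabla^2W\ge1$ on a convex set, the probability measure proportional to $e^{-W/\eps}$ on this set satisfies $\Var f\le\eps\E|\nabla f|^2$, and $1$-Lipschitz functions are sub-Gaussian with variance parameter $\eps$. Its marginals are log-concave. A log-concave density on $\R$, evaluated at its mean, is comparable to the inverse of its standard deviation. If log-concave laws converge weakly to a Gaussian law, their densities converge locally uniformly.

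\subsection{Laplace asymptotics uniform in the dimension}

Let $e$ be an edge at site $i$, and let $\psi\in\Sigma$ be the unit unstable eigenvector at $x_e$, with $\psi_i>0$. As an operator on $\ell^1$ or $\ell^\infty$, the Hessian at $x_e$ is $2-3\mathbf e_i\mathbf e_i^T+O(\delta^2)$. Perturbation theory thus gives $\|\psi-P\mathbf e_i\|_1=O(\delta^2)$. The two adjacent minima have coordinates $u_\pm=\pm1+O(\delta^2)$ along $\psi$. Define the \emph{tube}
\[
T_e=\bigl\{x_e+u\psi+y:\ u_--\tfrac\delta4\le u\le u_++\tfrac\delta4,\ y\in\Sigma,\ y\perp\psi,\ \|y\|_\infty\le\tfrac\delta2\bigr\}.
\]
Since $y_i=\langle P\mathbf e_i-\psi,y\rangle$, we have $x_i=u+O(\delta^2)$ in $T_e$, and $\nabla^2V\ge1$ on each slice $\{u=\text{const}\}$.

\begin{lemma}\label{lem:mom}
Consider the Gibbs measure of $V-h\sum x_j$ on $B_\sigma$, or of $V$ on $B_\sigma\cap\Sigma$ or on a slice of $T_e$. Let $\bar x$ be the minimiser, $\eta=x-\bar x$, and $\Gamma$ the inverse of the Hessian at $\bar x$ on the tangent space $Y$, extended by $0$ on $Y^\perp$. Then $\Gamma$ is bounded on $\ell^1$ and $\ell^\infty$, each $\eta_j/\sqrt\eps$ is sub-Gaussian uniformly, and
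\[
\E\eta_j\eta_k=\eps\Gamma_{jk}+O(\eps^{3/2}),\qquad\E\eta_j=-3\eps\sum_k\Gamma_{jk}\bar x_k\Gamma_{kk}+O(\eps^{3/2}).
\]
\end{lemma}

\begin{proof}
The projection $P_Y$ is bounded on $\ell^\infty$, and for a slice $P_Y\mathbf e_i=O(\delta^2)$. So the Hessian on $Y$ is $2+O(\delta)$ in the $\ell^\infty$ operator norm, which bounds the symmetric matrix $\Gamma$. For a slice it also shows that the minimiser has $\|y\|_\infty=O(\delta^2)$, since $P_Y\nabla V=O(\delta^2)$ at $y=0$.

Modify $U$ at site $j$, at distance more than $2\delta$ from $\bar x_j$, so that $U''$ stays within $C\delta$ of $U''(\bar x_j)$ and $U'''$ is bounded. Consider the modified measure on all of $\bar x+Y$. With $r_j(\xi)=U'(\bar x_j+\xi)-U'(\bar x_j)-U''(\bar x_j)\xi$, integration by parts gives
\[
\E\eta=-\Gamma\,\E r(\eta),\qquad\E\bigl[(\eta+\Gamma r(\eta))\eta^T\bigr]=\eps\Gamma .
\]
As $\Var\eta_j\le\eps$, we have $|\E r_j(\eta_j)|\le C\delta|\E\eta_j|+C\eps$, and hence $\|\E\eta\|_\infty\le C\eps$. This gives the sub-Gaussian bound. The expansions follow from the two identities and $r_j(\xi)=3\bar x_j\xi^2+O(|\xi|^3)$. The original measure is the modified one conditioned on an event of probability $1-O(Ne^{-c\delta^2/\eps})$, which does not affect these estimates.
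\end{proof}

Let $p(u)$ be the density of $u$ under $1_{T_e}\mu$, and $v(u)=V(\bar x(u))$. Let $D(u)$ be the determinant of the Hessian $Q$ at $\bar x(u)$, restricted to the slice. We have $-\eps(\log p)'=\E\langle\psi,\nabla V\rangle$ and $\bar x'=\psi-\Gamma Q\psi$. Since $\|\psi\|_1\le C$, the lemma gives
\begin{equation}\label{eq:lap}
-\eps(\log p)'=v'+3\eps\sum_j\Gamma_{jj}\bar x_j\bar x_j'+O(\eps^{3/2})=v'+\frac\eps2(\log D)'+O(\eps^{3/2}),
\end{equation}
and $(\log D)'=O(1)$. The function $v$ is a double-well potential with $v''=U''+O(\delta^2)$ and $v''(0)=\lambda_-$. The end part $|u-u_\pm|\le\delta/4$ of the tube lies in the corresponding box $B_\sigma$, and by the lemma it carries a fraction $1-o(1)$ of the mass of this box. Define
\[
w(e)=\eps\Big/\int_{-1/2}^{1/2}\frac{du}{p(u)} .
\]
The one-dimensional Laplace method gives
\[
w(e)\sim p(0)\sqrt{\eps|\lambda_-|/2\pi},\qquad m(\sigma)\sim p(u_\pm)\sqrt{2\pi\eps/v''(u_\pm)} .
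\]
The determinants in \eqref{eq:rate} are $v''D$ at $u_\pm$ and at $0$. Integrating \eqref{eq:lap} therefore yields $w(e)\sim m(\sigma)q(\sigma,e)$.

\subsection{Proof of Theorem~\ref{thm:red}}

\emph{Step 1: the bound on $\cD(F)$.} Let $g(u)$ be the mean of $f$ on a slice. As in the two-scale approach of \cite{GOVW}, we write $g'=\E\partial_\psi f-\eps^{-1}\Cov(f,\partial_\psi V)$. Because $\psi$ is an eigenvector, the gradient of $\partial_\psi V$ along the slice is $P_Y[\nabla^2V(x)-\nabla^2V(x_e)]\psi$. Its mean square is at most $C(u^2+\eps)$. The Poincar\'e inequality on the slice then gives
\[
g'(u)^2\le[1+C(u^2+\eps)]\,\E|\nabla f|^2 .
\]
Write $\cE_B$ for the part of $\cE(f)$ coming from a set $B$. The Poincar\'e inequality on $B_\sigma\cap\Sigma$ shows that $F(\sigma)$ differs from the mean of $f$ on the end part of the tube by at most $C(\cE_{B_\sigma}/m(\sigma))^{1/2}$. By Cauchy--Schwarz,
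\[
\sqrt{w(e)}\,|\nabla_eF|\le[1+o(1)]\,\cE_{T_e\cap\{|u|\le1/2\}}^{1/2}+e^{-c/\eps}\,\cE_{T_e\cup B_\sigma\cup B_{\sigma'}}^{1/2}.
\]
The sets in the first term are disjoint, and those in the second overlap at most $CN$ times. Summing the squares gives $\cD(F)\le[1+o(1)]\cE(f)$.

\emph{Step 2: the complement of the boxes.} Consider the translations by $uP\mathbf e_i$, with $|u|\le6$ and $u\in\delta^7\Z$. There are fewer than $N^2$ of them. We claim that for each $x\in\Sigma\setminus\bigcup B_\sigma$, one of them lowers $V$ by at least $\delta^6$, while $V\le V(x)+\frac14-\delta^6$ on the segment. Put $\bar h=N^{-1}\sum_jU'(x_j)=N^{-1}\sum_jx_j^3$.

Suppose $\|x\|_\infty\ge4$, say $x_i=\|x\|_\infty$. Then $\bar h\le x_i^3/2$, because $\sum x_j=0$. Taking $u\simeq-\frac12$ lowers $V$ monotonically, by at least $1$. If $\|x\|_\infty<4$, then
\begin{equation}\label{eq:tr}
V(x+uP\mathbf e_i)-V(x)=U(x_i+u)-U(x_i)-\bar hu+O(\delta^8).
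\end{equation}
If $|\bar h|\ge\delta^5$, say $\bar h>0$, we move a coordinate $x_i\le0$ to $1$. This gains $c\delta^5$ over a barrier at most $\frac14-c\delta^5$. If $|\bar h|<\delta^5$, note that some $x_i$ is at distance more than $\delta^2$ from $\pm1$; otherwise $\sign x$ would be a configuration whose box contains $x$. Moving $x_i$ to the nearest well gains $c\delta^4$ over a barrier $O(\delta^5)$. This proves the claim.

Writing $f(x)$ as its translate plus the integral of a derivative along the segment, we get
\[
\int_{\Sigma\setminus\bigcup B_\sigma}f^2d\mu\le CN^2\Bigl[\eps^{-1}e^{(1/4-\delta^6)/\eps}\cE(f)+e^{-\delta^6/\eps}\int f^2d\mu\Bigr].
\]
Since $q=e^{-[1/4+O(\delta^8)]/\eps}$, this and the Poincar\'e inequality on the boxes complete the proof of part~1.

\emph{Step 3: test functions.} Extend $F$ by $0$ to all sign vectors. Let $f_0(x)=F(\sign x)$, except in the parts $|u|\le\delta^{3/2}$ of the tubes. There $f_0$ interpolates between the two values of $F$, as a function of $u$ with derivative proportional to $1/p$. These parts contribute an energy $[1+o(1)]\cD(F)$.

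The function $f_0$ is discontinuous only on the set $X$ of points that have a coordinate $|x_i|\le2\delta^{3/2}$ and are not interior to a tube. Take $f=\chi f_0$ with $\chi=\min\{1,\delta^{-2}\operatorname{dist}_\infty(\cdot,X)\}$. It suffices to show that
\begin{equation}\label{eq:chi}
\mu(\chi<1)\le e^{-(1/4+\delta^6)/\eps}.
\end{equation}
The set $\{\|x\|_\infty\ge4\}$ has measure at most $N^2e^{-1/\eps}$ by Step~2. If $|\sum\sign x_j|\ge\delta^2N/2$, then $V\ge c\delta^4N$. This event has measure at most $e^{-1/\eps}$, because $\int_\Sigma e^{-V}\le C^N$ and $\int_\Sigma e^{-V/\eps}\ge(c\eps)^Ne^{-2\gamma/\eps}$.

At any other point of $\{\chi<1\}$, some $|x_i|$ is at most $3\delta^{3/2}$, and another coordinate $x_j$ is at distance at least $\delta/4$ from $\pm1$. By \eqref{eq:tr}, moving $x_i$ to the well favoured by $\bar h$ gains $\frac14-C\delta^3+|\bar h|/2$. If $|\bar h|\le\delta^{5/2}$, moving also $x_j$ to the nearest well gains a further $c\delta^2$. So one of $N^4$ translations gains $\frac14+\delta^3$, and \eqref{eq:chi} follows.\qed

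\subsection{Proof of Proposition~\ref{prop:w}}

\emph{Step 1: removing the constraint.} Let $\Psi_\sigma(h)=\eps\log\int_{B_\sigma}e^{-(V-h\sum x_j)/\eps}dx$, so that $\Psi_\sigma''=\eps^{-1}\Var\sum x_j$. For the modified measure in the proof of Lemma~\ref{lem:mom},
\[
\Cov\Bigl(\sum U'(x_j),\sum x_j\Bigr)=N\eps,\qquad\Var\sum\bigl(U'(x_j)-2x_j\bigr)\le\eps\sum\E\bigl(U''(x_j)-2\bigr)^2 .
\]
Hence $\Psi_\sigma''=\frac N2[1+O(\delta)]$, and $\Psi_\sigma''\sim\frac N2$ if $h\to0$ and $n=o(N)$.

For every $h$, the weight $m(\sigma)$ is a fixed multiple of $e^{\Psi_\sigma(h)/\eps}$ times the density of $\sum x_j$ at $0$. We choose the $h$ minimising $\Psi_\sigma$, for which this sum is centred. Its density at $0$ is then $\asymp t^{-1/2}$. If $h\to0$ and $n=o(N)$, the Laplace transform of $\sum x_j/\sqrt t$ converges to a Gaussian one, so the density is $\sim(\pi t)^{-1/2}$. Thus, for some $Z_0$ independent of $\sigma$,
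\begin{equation}\label{eq:clt}
Z_0m(\sigma)\asymp e^{\min\Psi_\sigma/\eps},\qquad Z_0m(\sigma)\sim e^{\Psi_\sigma(0)/\eps-\Psi_\sigma'(0)^2/t},
\end{equation}
the second relation being valid if $n=o(N)$ and $|\Psi_\sigma'(0)|\le4A\sqrt t$.

\emph{Step 2: factorisation.} Let $K_h$ be the symmetric transfer kernel of the chain with field $h$ on $[1-\delta,1+\delta]$. Denote its top eigenvalue by $e^{g(h)/\eps}$, and its normalised positive eigenfunction by $\phi_h$. By Lemma~\ref{lem:mom}, $g'=\alpha_++O(\eps)$.

All conditional variances of a coordinate are at most $\eps$. Differentiating in a boundary value therefore shows that each step of the spatial Markov chain multiplies Lipschitz constants by at most $\gamma/2$. Consequently $|\partial_\xi\partial_{\xi'}\,\eps\log K_h^j(\xi,\xi')|\le\gamma^j$. So $K_h^j$ is a kernel of rank one up to a factor $e^{O(\gamma^j/\eps)}$, and testing it on $\phi_h$ identifies this kernel as $e^{jg(h)/\eps}\phi_h\otimes\phi_h$. Applying this to every cluster gives
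\begin{equation}\label{eq:fac}
\Psi_\sigma(h)=N_+g(h)+N_-g(-h)+n\eps\log\rho(h)+O(n\gamma^{d-1}),
\end{equation}
where the weight $\rho(h)$ of an interface is even in $h$. The error is $o(\eps)$ if $d\ge r$.

Put $\rho=\rho(0)$. Let $\E_+$ refer to the Gibbs measure of $V$ on $[1-\delta,1+\delta]^N$, and set $\kappa_j=e^{-\gamma x_jx_{j+1}/\eps}$. The same factorisation gives $\E_+\kappa_j=\rho\,e^{O(\gamma^{N-1}/\eps)}$. Lemma~\ref{lem:mom} and the computation \eqref{eq:lap} apply equally to the potentials $V+u\gamma x_0x_1$, $0\le u\le1$, on this box. For $u=1$ the minimiser is the modulus of the kink, up to an error $O(\gamma^{cN})$. Integrating over $u$ gives $\rho\sim1/\ell$.

\emph{Step 3: parts 1 and 2.} Let $d\ge r$. Comparing \eqref{eq:fac} at $h=\pm\sqrt{\eps/N}$ gives $\Psi_\sigma'(0)=S[1+o(1)]+O(\sqrt t)$, and the last error is $o(\sqrt t)$ if $n=o(N)$. With \eqref{eq:clt} this proves $m\sim m_0$ in part~2, for $Z=Z_0e^{-Ng(0)/\eps}$.

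For part~1 we may assume $0\le S'\le S$. Then $\Psi_\sigma(h)-\Psi_{\sigma'}(h)=(S-S')h[1+O(\delta)]+o(\eps)$. Evaluate this at the minimiser of $\Psi_{\sigma'}$ shifted by $-2(S-S')/N$. We obtain
\[
\min\Psi_\sigma-\min\Psi_{\sigma'}\le-\frac{S^2-S'^2}{2N}+C\eps,
\]
and \eqref{eq:clt} applies.

In part~2 the prefactors tend to $b_\infty$, and so does that of $q$. If $t\to0$, then $S=0$, and the lower bound on the rate follows from \eqref{eq:bar} and \eqref{eq:fine}. Otherwise $1/N$ is at most of order $\eps$, and Proposition~\ref{prop:int} gives
\begin{equation}\label{eq:quad}
E(\sigma)=G_\sigma(0)+\frac{S^2}N+o(\eps),\qquad E(e)=G_\sigma(0)+H_0+\frac{(S\pm1)^2}N+o(\eps).
\end{equation}
This proves $q(\sigma,e)\sim qe^{\mp2S/t}$. It also shows that $q\sim b_\infty e^{-H_0/\eps}$ if $t\to\infty$.

\emph{Step 4: part 3.} By the loss of memory in Step~2, $\Psi_\sigma'(0)=g'(0)S+O(n)$, and $n_1=o(\sqrt t/A)$. Passing to the variables $|x_j|$ in \eqref{eq:clt}, we find
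\[
m(\sigma)\sim Z^{-1}e^{-S^2/t}\,\E_+\prod_{j:\,\sigma_j\ne\sigma_{j+1}}\kappa_j .
\]
By the FKG inequality \cite{Pr}, decreasing functions are positively correlated under the ferromagnetic measure $\E_+$. The $\kappa_j$ are positive and decreasing. So if $\sigma$ has a cluster of length $a'$, then
\[
m(\sigma)\ge[1-o(1)]\,m_0(\sigma)\,\Xi(a'),\qquad\Xi(a')=\rho^{-2}\E_+\kappa_0\kappa_{a'}\ge1-o(1).
\]
In fact $\Xi(a')\ge[1-o(1)]e^{1.5J(a')/\eps}$. This is clear for $a'>r$. For $a'\le r$, take a configuration with $S=0$ and four clusters, one of length $a'$ and three of length $\asymp N$. Its weight is $\sim m_0\Xi(a')$. Enlarging the short cluster by one site raises the energy by $[2+O(\delta)]J(a')+o(\eps)$, by \eqref{eq:bar}. Computing $w(e)$ from both ends of this edge gives
\[
\Xi(a')\ge[1-o(1)]\,e^{1.5J(a')/\eps}\,\Xi(a'+1).
\]
Indeed, the ratio of the prefactors tends to $1$ if $a'\to\infty$, and is absorbed by the exponent if $a'$ stays bounded.

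Now let $e$ be a hop or an annihilation from $\sigma$, with $a,a'$ as in Proposition~\ref{prop:int}. Since $|h_e|\le C(|S|+n)/N=o(\eps)$, its barrier is at most $H^\star-0.9J(a)+1.1J(a')+o(\eps)$. Therefore
\[
w(e)\ge[1-o(1)]\,qm_0(\sigma)\,\frac{b(\sigma,e)}{b_\infty}\,e^{0.4[J(a)+J(a')]/\eps}.
\]
If $\min(a,a')\to\infty$, then $b(\sigma,e)\to b_\infty$. If it stays bounded, as it does for annihilations, the last factor diverges.\qed

\subsection{Proof of Proposition~\ref{prop:typ}}

Suppose that each $\sigma$ in a set $X$ is joined to a configuration $\tilde\sigma$ by a path of at most $k$ edges, all with $w(e)\ge\beta m(\sigma)$. Suppose also that no edge is used by more than $Ck$ paths. Then Cauchy--Schwarz gives
\begin{equation}\label{eq:path}
\|1_XF\|^2\le Ck^2\beta^{-1}\cD(F)+2\sum_{\sigma\in X}m(\sigma)F(\tilde\sigma)^2 .
\end{equation}

If $n\ge4$, we iterate Proposition~\ref{prop:shrink} until the chosen cluster has disappeared. The path has $2d$ edges. Given $d$, an edge determines the path up to finitely many choices, and $\tilde\sigma$ determines it up to $N$ choices. The increments $C\gamma^j|S|/N$ add up to less than $|S|/2N$. So all saddles on the path lie below $E(\sigma)+H^\star-c\gamma/N^2$, while $E(\tilde\sigma)\le E(\sigma)-(2-C\delta)\gamma$. By Theorem~\ref{thm:red}, ratios of weights follow these energies up to a factor $C$ per step.

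\emph{The case $N<\eps^{-1/4}$.} For $X=\{n\ge4\}$ we can take $\beta=qC^{-N}e^{c\gamma/N^2\eps}$, which is much larger than $q$. Moreover $m(\sigma)\le C^N\ell^{-1}m(\tilde\sigma)$. So \eqref{eq:path} has the required form. If $n=2$ and $S\ne0$, we use one hop decreasing $|S|$. By \eqref{eq:G}, \eqref{eq:bar} and \eqref{eq:h}, it lowers $E$ by at least $1/N$ over a barrier at most $H^\star-1/2N$. Hence \eqref{eq:path} applies again.

\emph{The case $N\ge\eps^{-1/4}$.} Take first $X=\{d<R\}$, on which $n\ge4$. As long as the shrinking cluster has length at least $r$, the weight after each shift is $\asymp m(\sigma)$, by Proposition~\ref{prop:w}(1). We apply the energy estimates cumulatively only to the last $r$ shifts, which costs a factor $C^r\le CN^\delta$. Thus
\begin{equation}\label{eq:zeta}
\sum_{\sigma\in X:\ \tilde\sigma=\sigma'}m(\sigma)\le\zeta\,m(\sigma'),\qquad\zeta=N^{1+\delta}R\,\ell^{-2+C\delta}\le\ell^{-1/4},
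\end{equation}
and
\begin{equation}\label{eq:short}
\|1_{\{d<R\}}F\|^2\le CR^2N^\delta q^{-1}\cD(F)+2\zeta\|F\|^2 .
\end{equation}
Here $R^2N^\delta=o(q/\lambda_0)$.

Next let $X=\{d\ge R,\ |S|>A\sqrt t\}$. Choose one of the $n$ interfaces uniformly at random, and move it by $k=\lceil\sqrt t\,\rceil$ sites so as to decrease $|S|$. The barriers are at most $H_0+o(\eps)$. So Proposition~\ref{prop:w}(1) gives $\beta=cq$ and $m(\sigma)\le Ce^{-A}m(\tilde\sigma)$. Each $\tilde\sigma$ has at most $n$ preimages, each reaching it with probability $1/n$. Averaging \eqref{eq:path} gives
\[
\|1_XF\|^2\le C(1+t)q^{-1}\cD(F)+Ce^{-A}\|F\|^2 .\qed
\]

\section{Proofs: The gas of interfaces}\label{app:gas}

We prove Theorem~\ref{thm:gas} by the integrated Bochner method \cite{BGL}, which was adapted to particle systems in \cite{BCDP}. The boundary terms are handled as in Reilly's formula \cite{Re}.

\subsection{The generator}

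Let $X_n$ be the space of profiles of mean zero with $n$ jumps, where the arc lengths $l_j=y_{j+1}-y_j$ are allowed to vanish. It is compact and flat. Locally it is a convex polyhedron in the hyperplane $\sum s_jy_j=\text{const}$, where $s_j=\tau(y_j-)$. The space $X_2$ is a circle of length $\sqrt2$. We write $\nabla$ and $\Delta$ for the intrinsic operators, so that $|\nabla f|\le|\partial f|$, and $\int_n$ for integration over $X_n$ with respect to $\nu_L$.

For $\tau\in X_n$, let $\tau^y\in X_{n+2}$ be obtained by inserting an arc of length $l=0$ at $y$. Then
\begin{equation}\label{eq:face}
\sum_j\int_{n+2}\delta_0(l_j)\,g=L^2\int_n\int_0^1g(\tau^y)\,dy .
\end{equation}
Fix an even number $K$. A function on $X_2\cup\dots\cup X_K$ is called \emph{glued} if $f(\tau^y)=f(\tau)$. Admissible functions are glued. Put
\[
u(\tau,y)=(\nabla f\cdot\nabla l)(\tau^y),\qquad Bf(\tau)=L^2\int_0^1u(\tau,y)\,dy,\qquad\cA=\Delta+B,
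\]
with $Bf=0$ on $X_K$. By \eqref{eq:face}, Green's formula $\int\nabla f\cdot\nabla g=-\int g\,\cA f$ holds for glued $f\in H^2$ and glued $g\in H^1$.

\begin{lemma}
The operator $\cA$ is self-adjoint with compact resolvent on the space of glued $H^2$ functions. Smooth glued functions are dense in this space.
\end{lemma}

\begin{proof}
Near any point of $X_n$, the vanishing lengths $l_j$, $j\in I_0$, are part of an affine coordinate system. For $I\subset I_0$, let $p_I$ set the lengths with index in $I$ to zero and remove the empty arcs. This is an affine submersion into a lower stratum. If $f$ is glued and of class $H^2$ on the lower strata, then $\sum_{\emptyset\ne I\subset I_0}(-1)^{|I|+1}f\circ p_I$ is of class $H^2$ and has the required boundary values. With a partition of unity, this identifies the glued $H^2$ functions with $\bigoplus_n(H^2\cap H^1_0)(X_n)$, in a triangular way that preserves smoothness. Density follows by odd reflection in the $l_j$ and mollification.

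On a convex domain, $1-\Delta$ is an isomorphism from $H^2\cap H^1_0$ to $L^2$ \cite[Theorem~3.2.1.2]{Gr}, and this regularity property is local. Hence $1-\Delta$ is an isomorphism from the glued $H^2$ functions to $L^2$. By the trace theorem $B$ is compact between these spaces, so $1-\cA$ has index zero. It is injective by Green's formula, and therefore bijective.
\end{proof}

The kernel of $\cA$ consists of the constants. Let $\Lambda_K$ be the first positive eigenvalue of $-\cA$. Restricting an admissible function to $n\le K$ shows that $\Lambda(L)\ge\underline\Lambda:=\liminf_K\Lambda_K$.

\subsection{A Bochner identity}

\begin{lemma}
Let $c_n=4n/(n+2)$. For glued $f\in H^2$ and $2\le n<K$,
\begin{equation}\label{eq:boch}
\int_{n+2}\bigl[(\Delta f)^2-|\nabla^2f|^2\bigr]=\int_n\bigl[c_nL^2|\nabla f|^2-2Bf\,\Delta f\bigr]-\frac{c_n}{c_{n-2}}\int_{n-2}(Bf)^2,
\end{equation}
where the last term is absent for $n=2$.
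\end{lemma}

\begin{proof}
We may assume that $f$ is smooth. The integrand on the left is the divergence of $\Delta f\,\nabla f-\nabla^2f\,\nabla f$. In the boundary term the second normal derivatives cancel. A face is locally the orthogonal product of $X_n$ with the variable $y$, on which $f$ does not depend. By \eqref{eq:face}, the left side is thus
\begin{equation}\label{eq:b1}
\int_n\Bigl[-Bf\,\Delta f+L^2\,\nabla f\cdot\int_0^1\nabla_\tau u\,dy\Bigr].
\end{equation}

The function $u(\tau,\cdot)$ jumps at each $y_k$. Let $v=\nabla f(\tau)\in\R^n$, so that $\sum s_jv_j=0$. Consider the point where three jumps $z_1\le z_2\le z_3$ meet at $y_k$. The two gluing conditions force $df=v_k(dz_1-dz_2+dz_3)+\sum_{j\ne k}v_jdy_j$ there. Projecting on the hyperplane, we get
\[
u(\tau,y_k\mp)=\mp\Bigl(2-\frac4{n+2}\Bigr)v_k=\mp\frac{c_n}2v_k .
\]
Hence $\nabla Bf=L^2\int\nabla_\tau u\,dy-c_nL^2\nabla f$. We insert this in \eqref{eq:b1} and integrate $\nabla f\cdot\nabla Bf$ by parts. This gives the first term on the right of \eqref{eq:boch}, and the boundary term
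\begin{equation}\label{eq:b2}
-L^2\int_{n-2}\int_0^1u(\tau,y)\,Bf(\tau^y)\,dy .
\end{equation}

For $\tau\in X_{n-2}$, write $df=\sum v_jdy_j+\beta(y)\,dl$ at $\tau^y$. Then $u(\tau,y)=\frac12c_{n-2}\beta(y)$. After a second insertion at $y'$, the differential acquires the additional term $\beta(y')\,dl'$. Therefore
\[
u(\tau^y,y')=\frac{c_n}2\beta(y')-\frac4{n+2}\tau(y)\tau(y')\beta(y).
\]
The last term integrates to zero in $y'$, because $\int\tau=0$. So $Bf(\tau^y)=(c_n/c_{n-2})Bf(\tau)$, and \eqref{eq:b2} is the last term of \eqref{eq:boch}.
\end{proof}

We sum \eqref{eq:boch} over $n$ and use $c_{n+2}/c_n-1=4/(n(n+4))$. This gives
\[
\int(\cA f)^2\ge\int|\nabla^2f|^2+L^2\int_{\{n<K\}}c_n|\nabla f|^2-\int\frac{4(Bf)^2}{n(n+4)} .
\]
Now $(Bf)^2\le2(\cA f)^2+2(n-1)|\nabla^2f|^2$, and $8(n-1)\le\frac34n(n+4)$ for even $n$. We conclude that
\begin{equation}\label{eq:curv}
\int\Bigl(1+\frac8{n^2}\Bigr)(\cA f)^2\ge\frac14\int|\nabla^2f|^2+L^2\int_{\{n<K\}}c_n|\nabla f|^2 .
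\end{equation}

\subsection{End of the proof of Theorem~\ref{thm:gas}}

\emph{Small $L$.} For $n\ge4$, translate one positive arc until it meets a neighbour. The translation parameter ranges over an interval of length at most $\frac12$. On such an interval, $\int f^2\le(2\pi^2)^{-1}\int f'^2+C\sum_{\rm ends}f^2$. Summing over the $n/2$ positive arcs and using \eqref{eq:face}, we obtain
\begin{equation}\label{eq:hardy}
\frac n2\int_nf^2\le\frac1{\pi^2}\int_n|\nabla f|^2+CL^2\int_{n-2}f^2 .
\end{equation}
The circle $X_2$ has gap $2\pi^2$. Subtracting from $f$ its mean on $X_2$ and summing over $n$ gives $\Lambda(L)\ge2\pi^2(1-CL^2)$.

\emph{Large $L$.} Take normalised eigenfunctions $f$ along a subsequence on which $\Lambda_K\to\underline\Lambda$. By \eqref{eq:hardy}, their mass on $\{n\ge n_0\}$ tends to zero as $n_0\to\infty$, uniformly in $K$. With Rellich's theorem this shows that $\underline\Lambda>0$. Applying the gap inequality for $K-2$ to $f$, it also shows that $\int_K|\nabla f|^2\to0$. Thus \eqref{eq:curv} yields $3\underline\Lambda\ge2L^2$.

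To get the sharp constant, we may assume $\Lambda_K\le5L^2$. By \eqref{eq:curv}, both $g=|f|$ and $g=|\nabla f|$ satisfy $\int|\nabla g|^2\le CL^2\int g^2$. Both also satisfy $g(\tau)\le g(\tau^y)$. For fixed $n$, \eqref{eq:face} and the trace inequality on $X_{n+2}$ give
\[
L^2\int_ng^2\le C_n\int_{n+2}\bigl(g^2+g|\nabla g|\bigr)\le C_n'L\int g^2 .
\]
So as $L\to\infty$, both $f^2$ and $|\nabla f|^2$ concentrate on large $n$. Since $c_n\to4$, \eqref{eq:curv} shows that $\liminf_{L\to\infty}\Lambda(L)/L^2\ge4$.

\emph{Upper bounds.} For $f_1$, the coefficient $\beta(y)$ is $-2\tau(y)e^{2\pi\ii y}$ plus a multiple of $\tau(y)$. Hence $Bf_1=-c_nL^2f_1$ for $n<K$. Also $\Delta f_1=-4\pi^2(1-1/n)f_1$. Green's formula gives
\[
\nu_L(|\nabla f_1|^2)\le(4\pi^2+4L^2)\Var f_1 .
\]
Furthermore $|\partial f_1|^2=4n$ and $|\nabla f_1|^2=4n\bigl(1-|n^{-1}\sum_je^{2\pi\ii y_j}|^2\bigr)$. Given $n$, the last bracket has positive mean. This mean tends to $1$ as $n\to\infty$, because the jumps equidistribute. So the quotient of $f_1$ is at most $C(1+L^2)$, and is asymptotic to $4L^2$ as $L\to\infty$. As $L\to0$ it tends to its value on $X_2$, which is $8/(2/\pi)^2=2\pi^2$.

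\emph{Right-continuity.} As an infimum of continuous functions, $\Lambda$ is upper semicontinuous. Let $L'\downarrow L$, and take centred, normalised near-minimisers for $L'$. They are tight in $n$ by \eqref{eq:hardy}, so their variances under $\nu_L$ tend to $1$. Since $\sup d\nu_L/d\nu_{L'}\to1$, it follows that $\Lambda(L)\le\liminf\Lambda(L')$.\qed

\section{Proofs: Spectral gap}\label{app:gap}

Write $\Var_\cT F=\inf_a\|1_\cT(F-a)\|^2$. Let $\lambda\le C\lambda_0$. To prove $\lambda_2\ge[1-o(1)]\lambda$, it suffices to show that for all $F$,
\begin{equation}\label{eq:goal}
\Var_\cT F\le[1+o(1)]\,\cD(F)/\lambda+o(1)\|F\|^2 .
\end{equation}
Indeed, suppose that $f$ is centred and normalised, with $\cE(f)\le\lambda$. By Theorem~\ref{thm:red}(1) and Proposition~\ref{prop:typ}, the associated $F$ satisfies $\Var_\cT F\to1$ and $\cD(F)\le[1+o(1)]\cE(f)$.

In the other direction, Theorem~\ref{thm:red}(2) gives, for real or complex $F$ with $|F|\le1$,
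\begin{equation}\label{eq:up}
\lambda_2\Var_\cT F\le[1+o(1)]\,\cD(F)+o(qN^{-4}).
\end{equation}

\subsection{The case $N\le\ell^{1/4}$}

\emph{Four or more interfaces.} Such configurations occur in $\cT$ only if $N\ge\eps^{-1/4}$. Take one of them, and translate one of its positive clusters while keeping both neighbouring clusters of length at least $R/2$. This gives a line of at most $[1+o(1)]N/2$ configurations, all with the same $n$ and $S$.

Consecutive points of the line are joined by two paths of two edges, through the levels $S\pm2$. Assign half of each conductance to each of the two levels it connects. By Proposition~\ref{prop:w}(2), the effective conductance between consecutive points is at least
\[
[1-o(1)]\,\frac{qm_0}4\bigl(e^{2S/t}+e^{-2S/t}\bigr)\ge[1-o(1)]\,\frac{qm_0}2,
\]
and no half-edge is used twice.

Each end of the line has $\asymp R$ points with $d<R$. In each of these two zones choose a point minimising $|F|$. Subtract the affine interpolation between these points and apply the discrete Wirtinger inequality. For any fixed $\eta>0$, this gives
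\[
\sum_{\rm middle}F^2\le(1+\eta)\frac{N^2}{4\pi^2}\sum_{\rm line}(\text{increment of }F)^2+C_\eta\frac NR\sum_{\rm zones}F^2 .
\]
We average over the $n/2\ge2$ positive clusters and apply \eqref{eq:short}. Note that $N\zeta/R\to0$ and $RN^{1+\delta}=o(N^2)$. Letting $\eta\to0$ slowly, we obtain
\begin{equation}\label{eq:n4}
\|1_{\cT\cap\{n\ge4\}}F\|^2\le\frac{N^2}{4\pi^2q}\cD_{\ge4}(F)+o(1)\Bigl[\frac{N^2}q\cD(F)+\|F\|^2\Bigr],
\end{equation}
where $\cD_{\ge4}$ contains only the hops with $n\ge4$. Taking $F=1$ shows that $m(n=2)\to1$.

\emph{Two interfaces.} A configuration with $n=2$ has two hops increasing $|S|$, or four if $S=0$. By \eqref{eq:sand} and \eqref{eq:h} their rates are at most $Cq$, so the configurations outside $\cT$ contribute $o(q)$ to the total conductance. By Proposition~\ref{prop:w}(2), or directly if $t\to0$,
\begin{equation}\label{eq:theta}
\sum_{\text{hops with }n=2}w(e)\sim4q\,\frac{\sum_{k\ge0}e^{-4k^2/t}e^{-4k/t}}{\sum_{k\in\Z}e^{-4k^2/t}}=4q\,\theta(t).
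\end{equation}

Let $z\in\frac12\Z/N\Z$ be the centre of the positive cluster. By rotation invariance we may treat separately the modes $F=\phi(S)e^{2\pi\ii kz/N}$, $-M<k\le M$. Between two consecutive levels, on which $\phi$ takes the values $\phi_\pm$, the mean of $|\nabla_eF|^2$ is
\[
|\phi_+|^2+|\phi_-|^2-2\cos(\pi k/N)\operatorname{Re}\phi_+\bar\phi_- .
\]
This is at least $(|\phi_+|-|\phi_-|)^2$. For $k\ne0$ it is also at least $\sin^2(\pi/N)\max|\phi_\pm|^2$, and for $k=0$ it equals $|\phi_+-\phi_-|^2$.

If $t\to0$, then $\cT$ has only one level. Otherwise the total resistance across its levels is at most $te^{CA^2}/q=o(N^2/q)$. In both cases, the squared oscillation of $|\phi|$ on $\cT$ is $o(N^2/q)$ times the energy of the mode, and for $k=0$ the same holds for $\phi$ itself. With \eqref{eq:theta} we obtain, for every $F$ and a suitable constant $a=O(\|F\|)$,
\[
\|1_{\cT\cap\{n=2\}}(F-a)\|^2\le\frac{1+o(1)}{4\sin^2(\pi/N)\,\theta(t)\,q}\sum_{\text{hops with }n=2}w(e)|\nabla_eF|^2 .
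\]
Since $\theta\le1$ and $m(n\ge4)\to0$, this and \eqref{eq:n4} prove \eqref{eq:goal} with $\lambda=4\sin^2(\pi/N)\theta(t)q$.

\emph{Upper bound.} Let $F=\frac12\sin(\pi/N)\sum_j\sigma_je^{2\pi\ii j/N}$ if $n=2$, and $F=0$ otherwise. For $n=2$ we have $|F|=\cos(\pi S/2N)$, so $\Var_\cT F\to1$. Every hop with $n=2$ has $|\nabla_eF|=\sin(\pi/N)$.

By \eqref{eq:bar}, the saddle of a creation lies at least $(1-C\delta)\gamma$ above that of a hop from the same configuration which changes $S$ in the same direction. So creations contribute at most $CN\ell^{-0.9}q=o(q/N^2)$ to $\cD(F)$. Now \eqref{eq:up} and \eqref{eq:theta} complete the proof of \eqref{eq:main1} in this case.

\subsection{The case $\ell^{1/4}\le N\le\ell^{9/8}$}

Put $L=N\rho$, so that $L\le2N^{1/9}$. Here $t\to\infty$ and $\theta(t)\to\frac12$. We prove that $N^2\lambda_2/q$ is asymptotically at least $\Lambda(L)$, and at most the quotient of $f_1$. If $L$ converges in $(0,\infty)$, we prove the upper bound with any fixed admissible function as well. By Theorem~\ref{thm:gas} and \eqref{eq:quad}, this gives all the remaining assertions of Theorem~\ref{thm:main}.

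\emph{A coupling.} Let $\Phi_s$ move each jump $y_j$ of $\tau$ to $y_j+s\int_0^{y_j}(\tau-\int\tau)$. It maps profiles of mean $0$ bijectively to profiles of mean $s$. If $n|s|\le1$, its differential is $1+O(n|s|)$ in operator norm. Its Jacobian between the two hyperplanes is a product of $n-1$ factors $1\pm s$.

Take independent random variables $\tau$, $s$ and $u$, where $\tau$ has law $\nu_L$, $s$ has density proportional to $e^{-N^2s^2/t}$ on $\{N|s|\le2A\sqrt t\}$, and $u$ is uniform on $[0,1]$. Put
\[
\tau'=\Phi_s\tau,\qquad\sigma^u_j=\tau'\bigl((j+u)/N\bigr).
\]
On $\{n\le n_1\}$ we have $n|s|\to0$ and $|S(\sigma^u)-Ns|\le2n=o(\sqrt t/A)$. On this set, the law of $\tau'$ is therefore
\begin{equation}\label{eq:law}
[1+o(1)]\,Z_1^{-1}L^ne^{-S(\sigma^u)^2/t}\,1_{\{N|\int\tau'|\le2A\sqrt t\}}\,dy_1\cdots dy_n
\end{equation}
for a constant $Z_1$, whatever the value of $u$.

The probability that $\tau$ has an arc shorter than $2R/N$ is at most $C(1+L^2)R/N=o(1/(1+L))$. Given any other $\tau$, the event
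\[
\Omega=\{\sigma^u\in\cT,\ n(\sigma^u)=n(\tau)\}
\]
has probability $1-o(1)$. On $\Omega$, the law of $\sigma^u$ is $[1+o(1)]Z_1^{-1}\rho^ne^{-S^2/t}$. Since $m(\cT)\to1$, Proposition~\ref{prop:w}(2) shows that $Z_1\sim Z$. Thus this law is $[1+o(1)]1_\cT m$.

\emph{Lower bound.} On $\cT$ we have $n\le N/R$, and so $m\ge\exp(-CN^{0.48}\log N)$. Given $F$, truncate it at the level $\max_\cT|F|\le\|F\|\exp(CN^{0.48}\log N)$. This does not change $\Var_\cT F$ and does not increase $\cD(F)$. Extend $F$ by $0$ to all sign vectors, and put
\[
\bar F(\tau')=\int_0^1F(\sigma^u)\,du .
\]
This function is Lipschitz for the $L^1$ distance and piecewise affine in the jumps. So $\bar F\circ\Phi_s$ is admissible for almost every $s$. Moreover $|\partial\bar F/\partial y_j|=N|\nabla_eF|$, where $e$ is the edge crossed when the sampling grid passes $y_j$. In particular $|F(\sigma^u)-\bar F|\le\sqrt n\,|\partial\bar F|/N$.

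Since $\nu_L(n=k)\le e^{-k}$ for $k>n_1$, the set $\{n>n_1\}$ contributes only $o(1)\|F\|^2$ below. We use the definition of $\Lambda$ in the variable $\tau$, and the Gaussian Poincar\'e inequality, with constant $\eps/2N$, in the variable $s$. As $|\partial_s\Phi_s|^2\le n$ and $n_1/N=o(1/\Lambda(L))$, we get
\[
\Var_\cT F\le\frac{1+o(1)}{\Lambda(L)}\,\E\bigl[|\partial\bar F|^2(\tau');\,n\le n_1\bigr]+o(1)\|F\|^2 .
\]

We compute the last expectation from \eqref{eq:law}, edge by edge. The jump $y_j$ ranges over one lattice spacing, which gives a factor $\rho$. Each of the $N$ intervals of the grid through $y_j$ gives $\sinh\rho$ or $\cosh\rho$, according as the sign changes across it or not, and $N\rho^2\to0$. Let $\sigma$ be an end of $e$ with the larger $n$. The two orientations of the jump give in total $[1+o(1)]\rho^{n(\sigma)}$ if $e$ is a hop, and twice this amount if it is an annihilation. By Proposition~\ref{prop:w}(3), the expectation is at most $[1+o(1)]N^2\cD(F)/q$. This proves \eqref{eq:goal} with $\lambda=q\Lambda(L)/N^2$.

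\emph{Upper bound.} Let $f=f_1$ and $p=1$. Alternatively, if $L$ converges in $(0,\infty)$, let $f$ be a fixed admissible function with $|f|\le1$, and $p=3$. Let $\hat\sigma_j$ be the majority of $\sigma_{j-1},\sigma_j,\sigma_{j+1}$. Regard $\hat\sigma$ as a profile, and put $F(\sigma)=f(\hat\sigma)$. On $\cT$ we have $\hat\sigma=\sigma$, and all hop rates are $\sim q$. The coupling gives
\[
\Var_\cT F\sim\Var_{\nu_L}f,\qquad\sum_{\text{hops inside }\cT}w(e)|\nabla_eF|^2\le[1+o(1)]\,\frac q{N^2}\,\nu_L(|\partial f|^2).
\]
For fixed $f$ and convergent $L$, this is dominated convergence. For $f_1$ it follows from $|\nabla_eF|\le2/N$, from $\Var f_1\ge c/(1+L)$, and from $|F(\sigma^u)-f_1(\tau)|\le CnN^{-1/2}$ on $\Omega$.

It remains to show that the other edges contribute $o(q\,\nu_L(n^p)/N^2)$. A creation changes $\hat\sigma$ only if it takes place within two sites of an interface. So each configuration has $O(n)$ relevant edges, and their values $|\nabla_eF|^2$ add up to at most $C_fn^p/N^2$.

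By \eqref{eq:bar}, \eqref{eq:sand} and \eqref{eq:h}, hop rates are at most $Cqe^{C|S|/t}$ if $d\ge R$, and at most $\ell^{C\gamma}qe^{C|S|/t}$ in general. Creation rates are at most $\ell^{-0.9}qe^{C|S|/t}$. We count each annihilation as a creation from its other end.

Put $Y=n^pe^{C|S|/t}$. The coupling gives $\sum_\cT mY\le C\nu_L(n^p)$, which disposes of the creations from $\cT$. The number of configurations with given $n$ and $S$ and with $d\ge R$ is proportional to a product of two binomial coefficients, and is largest for $S=0$. So Proposition~\ref{prop:w}(1) gives
\[
\sum_{d\ge R,\ |S|>A\sqrt t}mY=o(\nu_L(n^p)).
\]
Finally, \eqref{eq:zeta} gives $\sum_{d<R}mY\le C\zeta\sum mY$, and $\zeta\ell^{C\gamma}\to0$. The remaining edges are thus negligible, and \eqref{eq:up} completes the proof.\qed

\end{document}
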